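\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{assRE}{Assumption RE($s$)}
\newtheorem*{assC}{Assumption C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf 1}

\title{Optimal rates of sparse recovery under matrix uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model
\[
y=X\theta^*+\xi,\qquad Z=X+\Xi,
\]
an $s$-sparse vector $\theta^*\in\R^p$ is to be estimated from $y\in\R^n$ and $Z$. The noise $\xi$ has level $\sigma$, and the entries of $\Xi$ are only known to be at most $\delta$ in absolute value. Under the restricted eigenvalue assumption on $X$, we show that a linear program has $\ell_q$-error of order at most
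\[
s^{1/q-1/2}\Big(\sigma\sqrt{s\log(ep/s)/n}+\delta|\theta^*|_1\Big),\qquad 1\le q\le2.
\]
The second term is smaller by the factor $\sqrt s$ than for the MU-selector of Rosenbaum and Tsybakov. The estimator is minimax rate optimal for every $\sigma\ge0$, every $\delta\le1$ and every bound on $|\theta^*|_1$. We also find the minimax rate in sup-norm under the coherence assumption, and the minimax $\ell_q$-rate for Gaussian $X$. In the Gaussian case the uncertainty term gains a further logarithmic factor. We prove that efficient statistical query algorithms cannot, in general, achieve this gain.
\end{abstract}

\noindent\emph{Key words and phrases.} Sparsity, matrix uncertainty, errors-in-variables model, minimax rate, restricted eigenvalue assumption, sign consistency, statistical queries.

\section{Introduction}

This paper is about the model
\begin{equation}\label{model}
y=X\theta^*+\xi,\qquad Z=X+\Xi .
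\end{equation}
The data are the vector $y\in\R^n$ and the $n\times p$ matrix $Z$. The design $X$ is not observed, and the target $\theta^*$ has at most $s$ nonzero coordinates. Our only hypothesis on the error in the design is
\begin{equation}\label{delta}
|\Xi|_\infty\le\delta ,
\end{equation}
where $|\cdot|_q$ is the $\ell_q$-norm of the entries. In particular, the entries of $\Xi$ need not be centered or independent, and they may depend on $X$ and $\theta^*$.

The problem was posed by Rosenbaum and Tsybakov \cite{RT10}. Their MU-selector $\hat\theta^{MU}$ minimizes $|\theta|_1$ subject to $|Z^T(y-Z\theta)/n|_\infty\le(1+\delta)\delta|\theta|_1+\varepsilon$. Suppose that $X$ has normalized columns and restricted eigenvalue $\kappa$, that $\delta\le1$ and that $|Z^T\xi/n|_\infty\le\varepsilon$. Theorem 3 of \cite{RT10} then gives
\begin{equation}\label{old}
|\hat\theta^{MU}-\theta^*|_q\le C\Big(\frac{s^{1/q}\varepsilon}{\kappa^2}+\frac{s^{1/q}\,\delta|\theta^*|_1}{\kappa^2}\Big),\qquad1\le q\le2 .
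\end{equation}

Better rates were later obtained when $\Xi$ has independent centered rows \cite{RT13,LW12,BRT16,BRT17}, and \cite{BRT17} proves a minimax lower bound for that setting. These results rely on cancellations that (\ref{delta}) does not provide. Under (\ref{delta}) alone, (\ref{old}) is the benchmark used in \cite{BRT16}, and we know of no improvement under its hypotheses. Three other works on nonrandom errors are close to ours. Juditsky and Nemirovski \cite{JN11} treat Gaussian noise together with a nuisance vector from a known convex set; the size of that set enters their bounds with the same factor $s^{1/q}$. Herman and Strohmer \cite{HS10} study basis pursuit with a perturbed matrix under restricted isometry, with a bound that contains the whole norm $|\xi|_2$. Chatterji and Bartlett \cite{CB17} consider the sup-norm for $\xi=0$, in another normalization and with conditions on the entries of $X$, and give a lower bound proportional to $|\theta^*|_2$.

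We estimate $\theta^*$ by the first component $\hat\theta$ of a solution $(\hat\theta,\hat u,\hat t)$ of the convex problem
\begin{equation}\label{est}
\min\{t:\ |\theta|_1\le t,\ |u|_\infty\le\delta t,\ y-Z\theta-u\in\cN\}.
\end{equation}
Here $\cN\subseteq\R^n$ is a closed convex symmetric set, depending on $Z$, that is meant to contain $\xi$. (If the problem is infeasible we put $\hat\theta=0$.) The MU-selector lets each of the $p$ correlations with the residual be off by $\delta|\theta|_1$. In (\ref{est}) all these deviations must come from a single vector $u$, and this saves a factor $\sqrt s$. The splitting of the residual is in the spirit of \cite{JN11}, and the variable $t$ is used as in \cite{BRT17}. Under the hypotheses of (\ref{old}), with $\cN=\{w:|Z^Tw/n|_\infty\le\varepsilon\}$, Theorem \ref{t1} gives
\begin{equation}\label{new}
|\hat\theta-\theta^*|_q\le24\Big(\frac{s^{1/q}\varepsilon}{\kappa^2}+\frac{s^{1/q-1/2}\,\delta|\theta^*|_1}{\kappa}\Big).
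\end{equation}
There are two precedents for this form. For $\xi=0$ it is reached by a separate estimator in Theorem 1 of \cite{RT10}. Also, in oracle inequalities for the Lasso \cite{BRT09} an approximation error enters the prediction bound without the factor $\sqrt s$. Those inequalities would require a restricted eigenvalue for $Z$, while (\ref{new}) needs no condition on $Z$ or on the size of $\delta$.

The rest of the paper determines how far such bounds can go. First, a version of (\ref{est}) is minimax rate optimal over the restricted eigenvalue class (Theorem \ref{t2}). It is a linear program and does not use $s$, $\kappa$ or $|\theta^*|_1$. The uncertainty term is sharp in $\kappa$ as well, and it cannot be reduced even if $X^TX$ is known.

Second, if $X$ has coherence $\rho$, the optimal uncertainty term in sup-norm is $\delta|\theta^*|_2+\min(\delta,\rho)|\theta^*|_1$, in place of the term $\delta|\theta^*|_1$ of \cite{RT10} (Theorem \ref{t3}). For coefficients of equal size, this extends sign recovery from $\delta\lesssim1/s$ to $\delta\lesssim1/\sqrt s$.

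Third, one may ask whether typical designs are as hard as the worst ones. For Gaussian $X$ they are not: the minimax rate is smaller by the square root of a logarithm (Theorem \ref{t4}). However, there is a range of parameters in which beating (\ref{new}) by more than a constant factor takes exponentially many statistical queries (Theorem \ref{t5}). The same pair of phenomena was found by Diakonikolas, Gao, Kane, Pensia and Xie \cite{DGKPX26} in a different model, with a clean design and a fraction of arbitrary responses.

\emph{Notation.} For $w,w'\in\R^n$ we write $\langle w,w'\rangle=w^Tw'/n$ and $\|w\|^2=\langle w,w\rangle$. A matrix is \emph{normalized} if its columns have $\|\cdot\|$-norm $1$. The absolute values of the coordinates of $v\in\R^p$, in decreasing order, are $v_1^\#\ge\dots\ge v_p^\#$. The vector $v_J$ equals $v$ on $J$ and vanishes elsewhere, $e_j$ are the coordinate vectors, and $\one$ is a vector of ones. We put
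\[
B(s,R)=\{\theta:\ |\theta|_0\le s,\ |\theta|_1\le R\},\qquad b=\delta R,\qquad \mu_k=\sqrt{\frac{k\log(ep/k)}n}.
\]
For a nonnegative sequence $(a_k)$, let
\[
\psi_q(a_k)=\max_{1\le k\le s}\,k^{1/q-1/2}\min\{R/\sqrt k,\ a_k\}.
\]
If $(a_k)$ is nondecreasing and $q\le2$, then $\psi_q(a_k)\le s^{1/q-1/2}a_s$, with equality when $a_s\le R/\sqrt s$. The letters $c,C,c_0,c_1$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

\section{Sparse recovery under the restricted eigenvalue assumption}

We begin with the properties of (\ref{est}) that hold for any $\cN$. Throughout, $\Delta=\hat\theta-\theta^*$, and $S$ is the set of indices of the $s$ largest coordinates of $\Delta$ in absolute value.

\begin{lemma}\label{l1}
Let $\theta^*\in B(s,R)$, let (\ref{delta}) hold and let $\xi\in\cN$. Then (\ref{est}) has a solution, and every solution has the following properties.
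\begin{itemize}
\item[(i)] $|\Delta|_1\le2R$ and $|\Delta_{S^c}|_1\le|\Delta_S|_1$.
\item[(ii)] There is $w\in2\cN$ with $|w-Z\Delta|_\infty\le2b$ and $|w-X\Delta|_\infty\le2b$.
\item[(iii)] $|\Delta|_2\le\sqrt2|\Delta_S|_2$, and there is $k\in\{1,\dots,s\}$ such that, for $1\le q\le2$,
\[
|\Delta|_q\le2k^{1/q-1/2}|\Delta|_2,\qquad|\Delta|_2\le2R/\sqrt k .
\]
\end{itemize}
Moreover, (iii) holds for any vector $\Delta$ that satisfies (i).
\end{lemma}

\begin{proof}
The triple $(\theta^*,-\Xi\theta^*,|\theta^*|_1)$ is feasible. By compactness a solution exists, and $|\hat\theta|_1\le\hat t\le|\theta^*|_1$. This gives $|\Delta|_1\le2R$ and $|\Delta_{J^c}|_1\le|\Delta_J|_1$ for the support $J$ of $\theta^*$, and hence (i). For (ii) take $w=\xi-(y-Z\hat\theta-\hat u)$. Then $w-Z\Delta=\hat u+\Xi\theta^*$ and $w-X\Delta=\hat u+\Xi\hat\theta$.

By (i), $|\Delta_{S^c}|_2^2\le|\Delta_{S^c}|_\infty|\Delta_{S^c}|_1\le|\Delta_S|_1^2/s\le|\Delta_S|_2^2$, and $|\Delta|_1\le2\sqrt s|\Delta|_2$. Let $k\le s$ be the least positive integer with $|\Delta|_1\le2\sqrt k|\Delta|_2$. The bound on $|\Delta|_q$ follows from $|\Delta|_q\le|\Delta|_1^{2/q-1}|\Delta|_2^{2-2/q}$. Finally, $\sqrt k|\Delta|_2\le|\Delta|_1\le2R$. The first inequality is trivial for $k=1$, and for $k\ge2$ it follows from the minimality of $k$, since $2\sqrt{k-1}\ge\sqrt k$.
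\end{proof}

Fix $\varepsilon_1\ge\dots\ge\varepsilon_p\ge0$, put $E_k=(\sum_{j\le k}\varepsilon_j^2)^{1/2}$ and define
\[
\cN_1=\Big\{w:\ \sum_{j\le k}(Z^Tw/n)^\#_j\le\sum_{j\le k}\varepsilon_j,\quad k=1,\dots,p\Big\}.
\]
This is the constraint of the ordered Dantzig selector \cite{LBB16}, although we keep the plain $\ell_1$-norm as the objective. If all $\varepsilon_j$ equal $\varepsilon$, it reads $|Z^Tw/n|_\infty\le\varepsilon$. Since $\sum_{j\le k}v_j^\#=\min_a\{ka+\sum_j(|v_j|-a)_+\}$, problem (\ref{est}) with $\cN=\cN_1$ is a linear program of polynomial size.

The condition on $X$ is that of \cite{BRT09,RT10}.

\begin{assRE}
There is $\kappa>0$ such that $\|Xv\|\ge\kappa|v_J|_2$ whenever $|J|\le s$ and $|v_{J^c}|_1\le|v_J|_1$.
\end{assRE}

\begin{theorem}\label{t1}
Let $\theta^*\in B(s,R)$ and $\xi\in\cN_1$, and let (\ref{delta}) and Assumption RE($s$) hold. Then every solution of (\ref{est}) with $\cN=\cN_1$ satisfies:
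\begin{itemize}
\item[(i)] $\displaystyle\|X(\hat\theta-\theta^*)\|\le\frac{9E_s}\kappa+8\delta R$;
\item[(ii)] for $1\le q\le2$,
\[
|\hat\theta-\theta^*|_q\le24\,\psi_q\Big(\frac{E_k}{\kappa^2}+\frac{\delta R}\kappa\Big)\le24\,s^{1/q-1/2}\Big(\frac{E_s}{\kappa^2}+\frac{\delta R}\kappa\Big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $w$ and $k$ from Lemma \ref{l1}. Since $\varepsilon_k\le E_k/\sqrt k$,
\begin{equation}\label{sorted}
\sum_j\varepsilon_j\Delta_j^\#\le E_k|\Delta|_2+\varepsilon_k|\Delta|_1\le3E_k|\Delta|_2 .
\end{equation}
As $w\in2\cN_1$, the rearrangement inequality and summation by parts give $\langle Z\Delta,w\rangle\le2\sum_j\varepsilon_j\Delta_j^\#$. Therefore
\[
\|w\|^2=\langle Z\Delta,w\rangle+\langle w-Z\Delta,w\rangle\le6E_k|\Delta|_2+2b\|w\|,
\]
and $\|X\Delta\|\le\|w\|+2b\le\sqrt{6E_k|\Delta|_2}+4b$. By Lemma \ref{l1} and Assumption RE($s$), $|\Delta|_2\le\sqrt2\|X\Delta\|/\kappa$. Hence
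\[
\|X\Delta\|\le\tfrac12\|X\Delta\|+3\sqrt2E_k/\kappa+4b .
\]
This proves (i) and gives $|\Delta|_2\le12(E_k/\kappa^2+b/\kappa)$. Now (ii) follows from Lemma \ref{l1}(iii).
\end{proof}

Taking $\varepsilon_j=\varepsilon$ and $R=|\theta^*|_1$ we get (\ref{new}). A prior constraint $\theta\in\Theta$, with $\Theta$ closed and containing $\theta^*$, can be added to (\ref{est}) without changing the proof.

\begin{remark}
The extra $\sqrt s$ in (\ref{old}) is due to the MU-selector itself. Let $Z=X$, $X^TX/n=I$, $\xi=0$ and $\varepsilon=0$, and let $\theta^*$ have $s$ nonzero coordinates, all equal to $R/s$. With $\lambda=(1+\delta)\delta$, the constraint is $|\theta-\theta^*|_\infty\le\lambda|\theta|_1$. It implies $|\theta|_1\ge R/(1+s\lambda)$, with equality only at $\theta^*/(1+s\lambda)$. For $\delta\le1/s$ the $\ell_q$-error is thus of order $s^{1/q}\delta R$.
\end{remark}

\begin{remark}
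Like the MU-selector, our estimator uses $\delta$ but not $s$. For $q<2$ one cannot do without both. Let $\xi=0$, $\delta\le1$, $n\ge p$ and $Z^TZ/n=I$, and put $v=(e_2+\dots+e_s)/\sqrt{s-1}$. After a rotation of $\R^n$, the entries of $Ze_1$ and $Zv$ are bounded by $2$. Let $\eta=\delta/4$ and $\theta'=\sqrt{1-\eta^2}\,e_1+\eta v$, and obtain $X$ from $Z$ by replacing its first column with $Z\theta'$. Both matrices satisfy RE($s$) with $\kappa=1/2$, $|X-Z|_\infty\le\delta$, and $Xe_1=Z\theta'$. An estimator that is not given $\delta$ and is exact on $s$-sparse vectors when $\Xi=0$ returns $\theta'$. Its error at $\theta^*=e_1$ is at least $(s-1)^{1/q-1/2}\delta/4$, while Theorem \ref{t1} gives $C\delta$.
\end{remark}

\section{Random noise and minimax rates}

From now on $0\le\delta\le1$, and $\xi\sim N(0,\sigma^2I_n)$ is independent of $(X,\Xi)$, with $\sigma\ge0$. For a family $\cM$ of such models, the minimax error $\cR_q(\cM)$ is the infimum of the numbers $r$ for which some estimator $\tilde\theta$ satisfies
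\[
\mathbb P(|\tilde\theta-\theta^*|_q>r)\le1/4\qquad\text{in every model of }\cM .
\]

We first choose the $\varepsilon_j$, following the treatment of the Slope weights in \cite{BLT18}. Let $\zeta\sim N(0,I_n)$, and let the columns $Y_j$ of a fixed matrix $Y$ satisfy $\|Y_j\|\le\nu$. The variable $U=p^{-1}\sum_j\exp\{n\langle Y_j,\zeta\rangle^2/(4\nu^2)\}$ satisfies $U\ge1$ and $\E U\le\sqrt2$. Keeping only the $j$ largest terms of the sum, we get
\begin{equation}\label{order}
(Y^T\zeta/n)^\#_j\le2\nu\sqrt{\log(pU/j)/n},\qquad j=1,\dots,p .
\end{equation}
If $X$ is normalized, this applies to $Y=Z$ with $\nu=2$. By Markov's inequality, the choice
\begin{equation}\label{eps}
\varepsilon_j=4\sigma\sqrt{\log(2p/(\alpha j))/n}
\end{equation}
ensures $\xi\in\cN_1$ with probability at least $1-\alpha$. For $\alpha=1/4$ we have $E_k\le C\sigma\mu_k$, because $\sum_{j\le k}\log(ep/j)\le2n\mu_k^2$.

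The lower bounds use the following standard combination of a packing and Fano's inequality.

\begin{lemma}\label{l2}
\begin{itemize}
\item[(i)] Let $1\le l\le p/4$. There is a set $V$ of at least two vectors, supported in $\{l+1,\dots,p\}$, each with exactly $l$ nonzero coordinates, all equal to $l^{-1/2}$, such that $\log|V|\ge cn\mu_l^2$ and $|v-v'|_q\ge l^{1/q-1/2}/5$ for distinct $v,v'\in V$ and all $q\ge1$.
\item[(ii)] Let $M\ge2$ and $\KL(P_j,Q)\le(\log M)/20$ for $j=1,\dots,M$ and some probability $Q$. Then every test between $P_1,\dots,P_M$ has average error probability at least $1/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $l$ disjoint blocks of size $d=\lfloor p/l\rfloor-1\ge3$ in $\{l+1,\dots,p\}$ and select one index in each. Among the $d^l$ selections, a Hamming ball of radius $l/10$ has at most $e^{l/3}d^{l/10}$ elements. A maximal packing therefore has at least $d^{l/2}$ elements, which proves (i). In (ii), the mutual information between a uniform index and the observation is at most $(\log M)/20$. By Fano's inequality, an error probability below $1/3$ would make it at least $\log M-0.64-\frac13\log(M-1)$. This exceeds $(\log M)/20$ for every $M\ge2$.
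\end{proof}

Let $\cM_{RE}$ be the family of models with $\theta^*\in B(s,R)$ and deterministic $X$ and $\Xi$, where $\Xi$ satisfies (\ref{delta}) and $X$ is normalized and satisfies RE($s$) with a given $\kappa$.

\begin{theorem}\label{t2}
Let $2\le s\le p/2$, $0<\kappa\le1/2$, $1\le q\le2$ and $\mu_s\le c_0$, with $c_0$ small enough. Then, for all $\sigma\ge0$, $R>0$ and $0\le\delta\le1$:
\begin{itemize}
\item[(i)]
$\displaystyle c\,\psi_q\Big(\frac{\sigma\mu_k}\kappa+\frac{\delta R}\kappa\Big)\le\cR_q(\cM_{RE})\le C\,\psi_q\Big(\frac{\sigma\mu_k}{\kappa^2}+\frac{\delta R}\kappa\Big).$

The upper bound is attained by the linear program of Theorem \ref{t1}. The lower bound holds on a subfamily in which $X^TX$ is fixed.
\item[(ii)] If $\sqrt s\,\sigma\mu_s\le\kappa R$, then $\cR_q(\cM_{RE})\asymp\psi_q\big((\sigma\mu_k+\delta R)/\kappa\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bound in (i) is Theorem \ref{t1} with (\ref{eps}). As $\psi_q$ is subadditive, we may prove the lower bound separately for the two terms and for each $k\le s$. Put
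\begin{equation}\label{l}
l=\max(1,\lfloor k/2\rfloor),\qquad a=\frac R{2\sqrt l},\qquad f_1=\frac{e_1+\dots+e_l}{\sqrt l},\qquad f_2=\frac{e_{l+1}+\dots+e_{2l}}{\sqrt l}.
\end{equation}
Then $2l\le s$, $k/3\le l\le k$ and $\mu_l\ge\mu_k/\sqrt3$.

\emph{The Gram matrix.} If $m\ge Cs\log(ep/s)$, there is an $m\times(p-s)$ matrix $A$ with entries $\pm m^{-1/2}$ such that $0.9|v|_2^2\le|Av|_2^2\le1.1|v|_2^2$ for all $10s$-sparse $v$ \cite[Theorem 5.2]{BDDW08}. We take $m=n-s-1$ and $\Phi=\mathrm{diag}(I_s,A^TA)$. This matrix has unit diagonal and rank at most $n-1$, and its quadratic form obeys the same two inequalities. Let $|J|\le s$ and $|v_{J^c}|_1\le|v_J|_1$. Split $J^c$ into blocks $J_1,J_2,\dots$ of size $9s$, in decreasing order of $|v_j|$. Then $\sum_{i\ge2}|v_{J_i}|_2\le|v_{J^c}|_1/(3\sqrt s)\le|v_J|_2/3$, and so
\[
|\Phi^{1/2}v|_2\ge(\sqrt{0.9}-\sqrt{1.1}/3)|v_J|_2\ge|v_J|_2/2 .
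\]
For an $(n-1)\times p$ matrix $W$ with $W^TW/n=\Phi$, let $X(W)$ have first row $\sqrt{n(1-4\kappa^2)}\,\one^T$ and remaining rows $2\kappa W$. Its Gram matrix is $(1-4\kappa^2)\one\one^T+4\kappa^2\Phi$. Thus $X(W)$ is normalized and satisfies RE($s$) with constant $\kappa$.

\emph{The noise term.} Let $\sigma>0$. Take $Z=X=X(W)$ and $\theta^*=tv$ for $v\in V$, where $t=\min(R/\sqrt l,\ c_1\sigma\mu_l/\kappa)$. The first coordinate of $X\theta^*$ does not depend on $v$. Let $Q$ be the normal law with covariance $\sigma^2I_n$ whose mean has this first coordinate and is zero elsewhere. The divergence of the law of $y$ from $Q$ is at most $2.2\,n\kappa^2t^2/\sigma^2$. For small $c_1$, Lemma \ref{l2} gives $\cR_q\ge tl^{1/q-1/2}/10$.

\emph{The uncertainty term.} The vectors $Wf_1$ and $Wf_2$ are orthogonal and have length $\sqrt n$. Multiplying $W$ on the left by an orthogonal matrix, we may assume that they have disjoint supports and entries bounded by $2$. Let $t=\min(a,\ b/(16\kappa))$ and
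\[
\theta=(a+t)f_1+(a-t)f_2,\qquad\theta'=(a-t)f_1+(a+t)f_2 .
\]
Both vectors lie in $B(s,R)$. Let $O$ be the rotation in the plane of $f_1,f_2$ that maps $\theta'$ to $\theta$. It acts on the first $s$ coordinates only, so $O^T\Phi O=\Phi$. Hence $X=X(W)$ and $X'=X(WO)$ have the same Gram matrix, and $X\theta=X'\theta'$.

The operator norm of $O-I$ is $|\theta-\theta'|_2/|\theta|_2\le2t/a$. The projection on the plane of a row of $W$ has length at most $2$, and that of $e_j$ has length at most $l^{-1/2}$. Therefore
\[
|X-X'|_\infty\le2\kappa\cdot2\cdot\frac{2t}{a\sqrt l}=\frac{16\kappa t}R\le\delta .
\]
With $Z=X$ in both models, the data have the same law. So $\cR_q\ge|\theta-\theta'|_q/2\ge tl^{1/q-1/2}$, and (i) is proved.

For (ii), let $\tilde\theta$ minimize $\|y-Z\theta\|$ over $B(s,R)$ and put $\Delta=\tilde\theta-\theta^*$. Then $\|Z\Delta\|^2\le2\langle Z\Delta,\xi-\Xi\theta^*\rangle$. By the $\chi^2$ tail bound and a union bound, with probability at least $3/4$ the projection of $\xi$ on the span of any $2s$ columns of $Z$ has $\|\cdot\|$-norm at most $C\sigma\mu_s$. On this event $\|X\Delta\|\le\|Z\Delta\|+2b\le C\sigma\mu_s+4b$. The vector $\Delta$ is $2s$-sparse, so it satisfies (i) of Lemma \ref{l1}, and hence (iii). We obtain $|\Delta|_2\le C(\sigma\mu_s+b)/\kappa$ and
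\[
|\Delta|_q\le Cs^{1/q-1/2}\sigma\mu_s/\kappa+C\psi_q(b/\kappa).
\]
Under the hypothesis of (ii), the first term equals $C\psi_q(\sigma\mu_k/\kappa)$.
\end{proof}

\begin{remark}
The two sides of (i) differ only by a factor $1/\kappa$ in the noise term. This factor is already present in the usual bounds for the Dantzig selector with known $X$; see \cite{ZWJ14} for a related computational obstruction. Part (ii) removes it by exhaustive search. We do not determine the dependence of the noise term on $\kappa$ when $\sqrt s\,\sigma\mu_s>\kappa R$.
\end{remark}

\section{Sup-norm rate and recovery of the sparsity pattern}

For the sup-norm we use the coherence condition, as in \cite{RT10}.

\begin{assC}
The matrix $X$ is normalized, and the off-diagonal entries of $\Psi=X^TX/n$ are at most $\rho$ in absolute value.
\end{assC}

Let $\hat\rho$ be the largest absolute value of an off-diagonal entry of $Z^TZ/n$. With $\hat\theta$ as in Theorem \ref{t1}, define
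\[
\check\theta=Z^Ty/n\quad\text{if }\hat\rho\le4\delta,\qquad\check\theta=\hat\theta\quad\text{otherwise}.
\]
This estimator does not use $\rho$. Let $\cM_C$ be defined like $\cM_{RE}$, with Assumption C in place of RE($s$) and with the additional constraint $|\theta^*|_2\le R_2$. We may assume that $R_2\le R\le\sqrt sR_2$, since otherwise one of the two radii can be decreased without changing the family.

\begin{theorem}\label{t3}
Let $\rho\le1/(3s)$.
\begin{itemize}
\item[(i)] If $\theta^*$ is $s$-sparse, $\xi\in\cN_1$, and (\ref{delta}) and Assumption C hold, then
\begin{equation}\label{sup}
|\check\theta-\theta^*|_\infty\le6\varepsilon_1+2\delta|\theta^*|_2+18\min(\delta,\rho)|\theta^*|_1 .
\end{equation}
\item[(ii)] Let $2\le s\le\min(p,n/2)$, and suppose that some $\lfloor n/2\rfloor\times p$ matrix satisfies Assumption C (with $\lfloor n/2\rfloor$ in place of $n$). Then
\[
\cR_\infty(\cM_C)\asymp\min\big\{R_2,\ \sigma\mu_1+\delta R_2+\min(\delta,\rho)R\big\}.
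\]
\end{itemize}
\end{theorem}

The matrix required in (ii) exists if $n\ge2p$ (take orthogonal columns) or if $n\ge C\rho^{-2}\log p$ (take random signs).

\begin{proof}
For (i), let $R=|\theta^*|_1$ and $\rho_X=\max_{i\ne j}|\Psi_{ij}|$. Then $|\hat\rho-\rho_X|\le2\delta+\delta^2\le3\delta$. If $\hat\rho\le4\delta$, then $\rho_X\le7\min(\delta,\rho)$ and
\[
\check\theta-\theta^*=Z^T\xi/n+\Xi^TX\theta^*/n+(\Psi-I)\theta^* .
\]
The three terms have sup-norms at most $\varepsilon_1$, $\delta\|X\theta^*\|$ and $\rho_XR$. Since $\|X\theta^*\|^2\le(1+\rho s)|\theta^*|_2^2$, we get (\ref{sup}).

If $\hat\rho>4\delta$, then $\delta<\rho$. With $w$ from Lemma \ref{l1},
\[
\Psi\Delta=Z^Tw/n-\Xi^Tw/n+X^T(X\Delta-w)/n .
\]
Here $\|w\|\le|\Delta|_1+2b\le4R$, so $|\Psi\Delta|_\infty\le2\varepsilon_1+6b$. Also $|(\Psi-I)\Delta|_\infty\le\rho|\Delta|_1\le2\rho s|\Delta|_\infty\le\frac23|\Delta|_\infty$. Thus $|\Delta|_\infty\le6\varepsilon_1+18b$, and (i) is proved.

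The upper bound in (ii) is attained either by $\check\theta$ with (\ref{eps}) or by the zero estimator. For the lower bound let $X$ be normalized and block diagonal. The first block has $\lceil n/2\rceil$ rows and $s$ orthogonal columns from the discrete cosine basis, so that its entries are bounded by $2$. The second block consists of $p-s$ rescaled columns of the matrix in the statement. In all the models below, $Z$ equals this $X$.

The hypotheses $\theta^*=te_j$, $1\le j\le p$, with $t=\min(R_2,c_1\sigma\mu_1)$, give $\cR_\infty\ge t/2$ by Lemma \ref{l2}(ii) with $Q=N(0,\sigma^2I_n)$.

Next, let $O$ rotate the first two coordinates by the angle $\delta/3$. Then $X'=XO$ has the same Gram matrix as $X$, and $|X'-X|_\infty\le2\sqrt2\delta/3\le\delta$. The admissible vectors $\theta=R_2e_1/2$ and $\theta'=O^T\theta$ satisfy $X\theta=X'\theta'$. Hence $\cR_\infty\ge c\delta R_2$.

Finally, let $\eta=\min(\delta,\rho)/4$. For $j<s$ replace the column $X_j$ with $\sqrt{1-\eta^2}X_j+\eta X_s$. The new matrix $X'$ satisfies Assumption C, and $|X'-X|_\infty\le4\eta\le\delta$. Put
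\[
\theta'=\frac R{2s}(e_1+\dots+e_{s-1}),\qquad\theta=\sqrt{1-\eta^2}\,\theta'+\eta|\theta'|_1e_s .
\]
Both vectors are admissible, as their coordinates are at most $R/(2s)$. We have $X\theta=X'\theta'$ and $|\theta-\theta'|_\infty\ge\eta R/4$. Hence $\cR_\infty\ge c\min(\delta,\rho)R$.
\end{proof}

\begin{remark}
Let $\tau$ be an upper bound for the right-hand side of (\ref{sup}). If the nonzero $|\theta_j^*|$ exceed $2\tau$, then $\check\theta_jI\{|\check\theta_j|>\tau\}$ has the sign of $\theta_j^*$ for every $j$. When they all equal $a$, such a $\tau$ exists as soon as $\rho\le1/(100s)$, $\varepsilon_1\le a/100$ and $\delta\le1/(10\sqrt s)$. For the same vectors, Theorem 5 of \cite{RT10} requires $\delta\lesssim1/s$.
\end{remark}

\section{Gaussian design matrix}

The lower bound of Theorem \ref{t2} uses a sparse direction $v$ for which all entries of $Xv$ are of the order of $\|Xv\|$ at most. If $X$ is Gaussian, every sparse direction has some larger entries, and a bounded perturbation cannot hide them. The tails of the design play the same role in \cite{DGKPX26}.

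Let $\cM_G$ be the family of models in which $\theta^*\in B(s,R)$, the entries of $X$ are i.i.d.\ standard normal, and $\Xi$ is any random matrix satisfying (\ref{delta}), possibly dependent on $X$. For $v\in\R^p$ and $a\in\R$ put
\[
H(v,a)=\frac1{\sqrt n}\Big(\sum_j\sqrt{\log(ep/j)}\,v_j^\#+|a|\Big).
\]
With a large absolute constant $A$, and the positive part taken coordinatewise, define
\[
\cN_2=\big\{w:\ |\langle(Zv-a\one)_+,w\rangle|\le A\sigma H(v,a)\ \text{ for all }v,a\big\}.
\]

\begin{theorem}\label{t4}
Let $2\le s\le p/2$, $1\le q\le2$ and $\mu_s\le c_0$, with $c_0$ small enough. Then, for all $\sigma\ge0$, $R>0$ and $0<\delta\le1$,
\[
\cR_q(\cM_G)\asymp\psi_q\Big(\sigma\mu_k+\frac{\delta R}{\sqrt{L_k}}\Big),\qquad L_k=\log\Big(e+\frac{\delta R}{(\delta R+\sigma)\mu_k}\Big).
\]
The rate is attained by (\ref{est}) with $\cN=\cN_2$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
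Let $Y$, $\nu$ and $\zeta$ be as in (\ref{order}). Since $\log(pU/j)\le U\log(ep/j)$, we have $\E\sup_{H\le1}\langle Yv-a\one,\zeta\rangle\le3\nu+1$. The positive part is a contraction, so the Sudakov--Fernique inequality gives
\begin{equation}\label{SF}
\E\sup_{H(v,a)\le1}|\langle(Yv-a\one)_+,\zeta\rangle|\le6\nu+2 .
\end{equation}
For $Y=X$ and for $Y=Z$, the largest column norm has expectation at most $2+\sqrt{2(\log p)/n}\le4$. Apply (\ref{SF}) conditionally to $Z$ and, after Gaussian symmetrization, to $X$. By Markov's inequality and homogeneity, for large $A$ we have with probability at least $3/4$ both $\xi\in\cN_2$ and
\begin{equation}\label{emp}
\langle(Xv-a\one)_+,\one\rangle\ge\E(|v|_2\,g-a)_+-AH(v,a)\qquad\text{for all }v,a,
\end{equation}
where $g\sim N(0,1)$. We work on this event.

Take $w$ and $k$ from Lemma \ref{l1}. Assume that $D=|\Delta|_2>0$, and put $x=b/D$ and $T=1+4x$. As in (\ref{sorted}), $H(\Delta,a)\le6\mu_kTD$ for $0\le a\le TD$. Let $f=(Z\Delta-(D+2b)\one)_+$. If $f_i>0$, then $w_i\ge D$. Therefore
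\[
D\langle f,\one\rangle\le\langle f,w\rangle\le12A\sigma\mu_kTD .
\]
On the other hand, $|\Xi\Delta|_\infty\le2b$ implies $f\ge(X\Delta-TD\one)_+$. So, by (\ref{emp}),
\[
\langle f,\one\rangle\ge D\,\E(g-T)_+-6A\mu_kTD .
\]
Now $\E(g-T)_+\ge cTe^{-T^2}$ for $T\ge1$, and $T^2\le2+32x^2$. The last two displays thus give
\begin{equation}\label{key}
e^{-32x^2}\le A_1\mu_k(1+\sigma/D)
\end{equation}
with an absolute constant $A_1$. Let $c_0\le1/(6A_1)$. If $D>6A_1\sigma\mu_k$, the right-hand side of (\ref{key}) is at most $1/3$, so that $x\ge1/6$. Then $1+\sigma/D\le6x(b+\sigma)/b$, and (\ref{key}) yields
\[
\frac b{(b+\sigma)\mu_k}\le6A_1xe^{32x^2}.
\]
Hence $L_k\le Cx^2$. In either case $D\le C(\sigma\mu_k+b/\sqrt{L_k})$, and Lemma \ref{l1}(iii) completes the proof.
\end{proof}

In the lower bound the design must be exactly Gaussian under every hypothesis. We achieve this by rotating each row through an angle that depends on a quantity preserved by the rotation.

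\begin{proof}[Proof of the lower bound]
Fix $k\le s$ and take $l$, $a$, $f_1$ from (\ref{l}) and $V$ from Lemma \ref{l2}. Note that $L_l\le2L_k$. For the noise term take $\Xi=0$ and $\theta^*=tv$, $v\in V$, with $t=\min(R/\sqrt l,\ c_1\sigma\mu_l)$. The divergence from the model with $\theta^*=0$ is $nt^2/(2\sigma^2)$, and Lemma \ref{l2} applies.

For the uncertainty term let $c_1\le1/4$ and put
\[
t=c_1\min\Big(\frac R{\sqrt l},\frac b{\sqrt{L_l}}\Big),\qquad T=\frac b{4t}\ge\frac{\sqrt{L_l}}{4c_1}\ge1,\qquad\theta_0=af_1,\qquad\theta_v=\theta_0+tv .
\]
Then $\theta_v\in B(s,R)$ for $v\in V$. We construct a model with $\theta^*=\theta_v$ and i.i.d.\ rows.

\emph{The perturbation.} The vectors $\beta_v=(\theta_v,0)$ and $\beta_0=(\theta_0,t)$ of $\R^{p+1}$ have the same length $\varrho\ge a$ and are at distance $\sqrt2t$. As $t\le a$, their angle $\omega$ is at most $\pi/3$, and so $\varrho\omega\le2t$. Let $\Pi$ be the plane that they span. Let $O_j$ be the rotation in $\Pi$ by the angle $\omega/j$, from $\beta_v$ towards $\beta_0$. Thus $O_1\beta_v=\beta_0$.

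To a row $x$ of $X$ append an independent standard normal coordinate, and call the result $\bar x$. Let $G$ be the length of the projection of $\bar x$ on $\Pi$. Define the row $z$ of $Z$ by
\[
\bar z=(z,g)=O_K\bar x,\qquad K=\lceil G/T\rceil .
\]
Each $O_j$ preserves $G$ and the Gaussian measure. Hence $\bar z$ is standard normal, and $G$ is also the length of its projection on $\Pi$. The vector $\bar z-\bar x$ has length at most $\omega G/K\le\omega T$. It lies in the span of the orthonormal vectors $(f_1,0)$, $(v,0)$, $e_{p+1}$, whose supports are disjoint. Therefore
\[
|z-x|_\infty\le\frac{\omega T}{\sqrt l}\le\frac{2tT}{a\sqrt l}=\delta ,
\]
and the model belongs to $\cM_G$. The noiseless response is
\[
Y=x^T\theta_v=\bar z^TO_K\beta_v=z^T\theta_0+tg+r,\qquad|r|\le2tG\,I\{G>T\}.
\]

\emph{The divergence.} Let $P_v$ be the law of one observation $(z,Y+\xi_1)$. Let $Q$ be the law of $(z,z^T\theta_0+tg+\xi_1)$, which does not depend on $v$. Put
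\[
\eta=\E G^2I\{G>T\}=(T^2+2)e^{-T^2/2}.
\]
Conditioning on $\bar z$, we get $\KL(P_v,Q)\le\E r^2/(2\sigma^2)\le\eta b^2/\sigma^2$ if $\sigma>0$.

We also need a bound that does not involve $\sigma$. Let $p_j$ be the density of $(z,\bar z^TO_j\beta_v)$. The last coordinate of $O_j\beta_v$ is $t\sin(\omega/j)/\sin\omega\ge t/j$, so
\[
\frac{p_j(z,Y)}{p_1(z,Y)}\le j\exp\Big(\frac{(Y-z^T\theta_0)^2}{2t^2}\Big).
\]
The density of $(z,Y,K)$ at $K=j$ is at most $p_j(z,Y)$. Compare it with the probability density $p_1(z,Y)(1-\alpha)\alpha^{j-1}$, where $\alpha=e^{-T^2/2}$. Forgetting $K$ and adding $\xi_1$ can only decrease the divergence. Hence
\[
\KL(P_v,Q)\le-\log(1-\alpha)+\E\Big[\Big(\frac{(K-1)T^2}2+\log K+\frac{(tg+r)^2}{2t^2}\Big)I\{G>T\}\Big].
\]
On $\{G>T\}$ the three terms in parentheses are at most $G^2/2$, $G^2$ and $g^2+4G^2$, and $\E(g^2\mid G)\le1+G^2\le2G^2$. Also $-\log(1-\alpha)\le3\alpha\le\eta$. So $\KL(P_v,Q)\le9\eta$.

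Together, the two bounds give
\[
n\KL(P_v,Q)\le\frac{36\,n\eta b^2}{(b+\sigma)^2}\le36\,n\mu_l^2\,\eta e^{2L_l}\le Cn\mu_l^2\exp\Big(2L_l-\frac{L_l}{64c_1^2}\Big),
\]
where we used $\eta\le Ce^{-T^2/4}$. Since $L_l\ge1$, this is at most $(\log|V|)/20$ for small $c_1$. Lemma \ref{l2} now gives $\cR_q\ge tl^{1/q-1/2}/10$.
\end{proof}

\section{A lower bound for statistical query algorithms}

The set $\cN_2$ is defined by infinitely many constraints, and we do not claim that the estimator of Theorem \ref{t4} can be computed in polynomial time. In this section we give evidence that its rate cannot be attained efficiently.

Consider the models of $\cM_G$ with i.i.d.\ rows. A \emph{statistical query algorithm} with tolerance $\tau$ \cite{K98} has access to the law of one observation $(z,y)$ only through queries. It submits a function $\Phi:\R^{p+1}\to[0,1]$ and receives any number within $\tau$ of $\E\Phi(z,y)$. The queries may be adaptive and randomized. An average of $n$ observations corresponds to $\tau$ of order $n^{-1/2}$.

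\begin{theorem}\label{t5}
For every $\beta\in(0,1)$ there are $c_\beta>0$ and $n_\beta$ with the following property. Let
\[
n\ge n_\beta,\qquad n^\beta\le s\le\min(n,p),\qquad0<\delta\le n^{-1/2},\qquad\sigma\ge n^\beta\delta R .
\]
Suppose that an algorithm makes at most $N$ queries with tolerance $\tau=\max(\delta,1/n)$ and that, in every such model and for all admissible answers, its output satisfies $|\tilde\theta-\theta^*|_2\le c_\beta\delta R$ with probability at least $3/4$. Then $N\ge\exp(\sqrt s/5)$.
\end{theorem}

The proof follows the moment matching method of \cite{DKS17} and the correlation argument of \cite{FGRVX17}.

\begin{proof}
\emph{Moment matching.} Let $m=\lceil16/\beta\rceil$, let $B\sim N(0,1)$ and let $h_l$ be the orthonormal Hermite polynomials. We first construct $T=T(m)\ge1$ and a random variable $F$ such that
\begin{equation}\label{mom}
|F-B|\le T+1,\quad|F|\le\max(1,|B|),\quad\E F=0,\quad\E[h_l(B)F^i]=0
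\end{equation}
for $1\le l\le m$ and $0\le i\le m$. Polynomials of distinct degrees are linearly independent on $[-1,1]$. So there are bounded functions $\varphi_l,\chi_i$, $1\le l,i\le m$, supported in $[-1,1]$, with
\[
\E[h_j(B)\varphi_l(B)]=I\{j=l\},\qquad\int u^j\chi_i(u)\,du=I\{j=i\},\qquad0\le j\le m .
\]
If $|B|>T$, put $F=B$. Otherwise draw $F$ from the density $\frac12+\sum_{l,i}c_{li}\varphi_l(B)\chi_i(\cdot)$ on $[-1,1]$, where
\[
c_{li}=-\E\Big[h_l(B)\Big(B^i-\frac12\int_{-1}^1u^i\,du\Big)I\{|B|>T\}\Big].
\]
The $c_{li}$ tend to $0$ as $T\to\infty$, so this is a density for large $T$. All four properties in (\ref{mom}) follow directly from the definition.

\emph{The models.} Let $d=s-1$. By Hoeffding's inequality and a union bound there is a set $V$ of $\lfloor e^{\sqrt d/4}\rfloor$ vectors, with coordinates $\pm d^{-1/2}$ on $\{2,\dots,s\}$ and zero elsewhere, such that $|v^Tv'|\le d^{-1/4}$ for $v\ne v'$. Put $t=b/(2T+2)$ and $\theta_v=Re_1/2+tv$. Since $\delta\sqrt s\le1$, we have $\theta_v\in B(s,R)$.

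Given a row $x$, draw $F$ as above with $B=x^Tv$, and change only the first coordinate:
\[
z_1=x_1-2t(F-B)/R .
\]
Then $|z-x|_\infty\le\delta$ and $y=Rz_1/2+tF+\xi_1$. We regard a query as a function of $(z,Y)$, where
\[
Y=(y-Rz_1/2)/\sigma=\gamma F+\xi_1/\sigma,\qquad\gamma=t/\sigma\le n^{-\beta}.
\]
Given $(x_2,\dots,x_p,F,\xi_1)$, the variable $z_1$ is normal with variance $1$ and mean at most $\delta$ in absolute value. So the law of $(z,Y)$ is within $\tau/2$ in total variation of the law $P_v$ of $(x,Y)$. Let $Q$ be the product of the laws of $x$ and $Y$, which does not depend on $v$, and let $D_v=dP_v/dQ-1$.

\emph{Correlations.} Let $\phi$ be the standard normal density and $\pi$ the density of $Y$. We may assume that $\gamma\le1/2$. Since $\E F=0$ and $\E F^2\le2$, Jensen's inequality gives $\pi\ge e^{-\gamma^2}\phi\ge\phi/2$. Expand $D_v$ in the polynomials $h_l(x^Tv)$ and use $\E[h_l(x^Tv)h_j(x^Tv')]=(v^Tv')^lI\{j=l\}$. This gives $\E_QD_vD_{v'}=\sum_{l\ge1}\lambda_l(v^Tv')^l$, where
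\[
\lambda_l=\int\frac{(\E[h_l(B)\phi(u-\gamma F)])^2}{\pi(u)}\,du\le2\sum_{i\ge0}\frac{\gamma^{2i}}{i!}\big(\E[h_l(B)F^i]\big)^2 .
\]
For the inequality we used $\int\phi(u-a)\phi(u-a')\phi(u)^{-1}du=e^{aa'}$. By Bessel's inequality, $\sum_l(\E[h_l(B)F^i])^2\le\E F^{2i}\le2^{i+1}i!$. Hence $\sum_l\lambda_l\le8$ and, by (\ref{mom}), $\sum_{l\le m}\lambda_l\le8(2\gamma^2)^{m+1}$. For large $n$ we conclude that
\[
\E_QD_v^2\le8,\qquad|\E_QD_vD_{v'}|\le8(2\gamma^2)^{m+1}+8d^{-(m+1)/4}\le n^{-3}\quad(v\ne v').
\]

\emph{Counting queries.} For a query $\Phi$, let $M$ be the number of $v$ with $|\E_Q\Phi D_v|>\tau/2$. Summing these $D_v$ with suitable signs and applying the Cauchy--Schwarz inequality, we get $M^2/(4n^2)\le8M+M^2n^{-3}$. So $M\le64n^2$ for $n\ge8$. For every other $v$, the number $\E_Q\Phi$ is an admissible answer.

Let the answer be $\E_Q\Phi$ whenever this is admissible, and fix the internal randomness of the algorithm. Its output is then the same for all but $64n^2N$ values of $v$. Since $|\theta_v-\theta_{v'}|_2>t$, this output is within $t/2$ of at most one $\theta_v$. Take $c_\beta=1/(4T+4)$. Averaging over $v$ and the internal randomness gives $64n^2N+1\ge3|V|/4$, which implies the result for large $n$.
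\end{proof}

\begin{remark}
For example, let $s=\lceil\sqrt n\rceil$, $p=n^2$, $\delta=n^{-1/2}$ and $\sigma=n^{1/8}\delta R$. By Theorem \ref{t4}, the minimax $\ell_2$-error is of order $\delta R/\sqrt{\log n}$. A Gaussian matrix of this size satisfies RE($s$) with $\kappa=1/2$ and has column norms at most $2$, with high probability. So the linear program of Theorem \ref{t1}, with $6$ in place of $4$ in (\ref{eps}), has error $O(\delta R)$. By Theorem \ref{t5}, no algorithm with polynomially many queries of tolerance $n^{-1/2}$ has error $o(\delta R)$. This does not rule out every polynomial time method, and we leave open the computational picture outside the range of Theorem \ref{t5}.
\end{remark}

\end{document}
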